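\documentclass[11pt,a4paper]{article}

\usepackage[margin=3.15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}{\mathsf{C}}
\newcommand{\CLip}{\mathsf{CLip}}
\newcommand{\Coarse}{\mathsf{Coarse}}
\newcommand{\barcat}{\overline{\cat}}
\newcommand{\barCL}{\overline{\CLip}}
\newcommand{\barCo}{\overline{\Coarse}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\from}{\colon}
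\newcommand{\tto}{\Rightarrow}
\DeclareMathOperator{\Rips}{Rips}

\begin{document}

\title{Truncated Rips metrics and colimits of quasigeodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tang's theorem that a colimit of quasigeodesic spaces in the coarsely Lipschitz category is quasigeodesic. The proof applies the universal property to a single explicit metric, built from truncations of the Rips metrics. It needs no weighted graphs, no modification of paths, and no theory of Rips colimits.

The same metric removes the hypothesis of dominated controls from the general form of the theorem: the conclusion holds for every control class, except those that define the metric coarse category, where it is false. The existence criteria for Rips colimits and for maximal metrics follow in the same generality.
\end{abstract}

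\tableofcontents

\section{Introduction}

\subsection*{Colimits of quasigeodesic spaces}

Many spaces in large-scale geometry are studied through graphs that approximate them. For a metric space $(X,d)$ and a scale $\sigma\geq0$, the \emph{Rips graph} $\Rips_\sigma X$ is obtained by joining two points of $X$ whenever they are at most $\sigma$ apart. We write $d_\sigma$ for its graph metric. As $\sigma$ grows, these graphs form the \emph{metric Rips filtration} $\Rips_*X$; see \cite{Roe03,CDVV12} for their role in coarse geometry.

Tang \cite{Tang-rips} studied which spaces can be assembled from graphs by taking colimits. In the metric coarse category $\barCo$ all spaces can, since each is the colimit of its Rips filtration. The main structural theorem of that paper concerns the coarsely Lipschitz category $\barCL$, whose isomorphisms are represented by quasi-isometries.

\begin{theorem}[Closure under colimits {\cite[Theorem 1.3]{Tang-rips}}]\label{thm:main}
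If $X$ is the colimit in $\barCL$ of a diagram of quasigeodesic spaces, then $X$ is quasigeodesic.
\end{theorem}

The diagram has arbitrary shape, its constants need not be uniform, and distances may be infinite. Our purpose is to give a simpler proof. It rests on the metric
\begin{equation}\label{eq:delta}
\delta:=d+\sup_{n\geq1}\,\min(d_n,a_n),
\end{equation}
where $n$ runs over the positive integers and $a_n\in[0,\infty)$. However large the heights $a_n$ are, $\delta$ is coarsely equivalent to $d$. If $X$ is a colimit as above, the universal property then bounds $\delta$ by an affine function of $d$. If $X$ is not quasigeodesic, the heights can be chosen to violate every such bound.

Tang proves the theorem more generally for categories $\cat=\cat(\F)$ in which affine controls are replaced by a \emph{control class} $\F$, provided that $\F$ is \emph{dominated}: one function eventually exceeds each of its members. With \eqref{eq:delta} this assumption becomes unnecessary. Call $\F$ \emph{restricted} if it omits at least one increasing function. Every dominated class is restricted, but not conversely (Example \ref{exa:undominated}).

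\begin{theorem}[Arbitrary controls]\label{thm:general}
Let $\F$ be a control class and $\cat=\cat(\F)$. The $\cat$--geodesic spaces are closed under colimits in $\barcat$ if and only if $\F$ is restricted.
\end{theorem}

The existence criterion for Rips colimits is a quick consequence. For dominated classes it is due to Tang \cite[Theorem 1.2 and Section 3.5]{Tang-rips}.

\begin{theorem}[Rips colimit]\label{thm:rips}
Let $\F$ be restricted and let $X$ be a metric space. Then $\Rips_*X$ has a colimit in $\barcat$ exactly when it stabilises, in which case the colimit is $\Rips_\sigma X$ for large $\sigma$.
\end{theorem}

\subsection*{Earlier work}

The only previous proof of Theorem \ref{thm:main} that we know is in \cite[Section 3]{Tang-rips}. It first shows that a colimit of graphs is its own Rips colimit, and that a Rips colimit can be realised by a coarsely equivalent metric on the original set. It then forms a weighted graph, with weights given by a dominating function. One estimate on paths shows that this graph is coarsely equivalent to the space, and a detour argument shows that its nearly shortest paths avoid long edges. Hence the space is coarsely geodesic, and stability of the Rips filtration upgrades this to quasigeodesicity.

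We keep one ingredient of that proof. Lemma \ref{lem:colimit} is Tang's factorisation argument from \cite[Section 3.4]{Tang-rips}, which we reprove in full; see \cite[Proposition 4.5]{Tang-epi} for a related description of extremal epimorphisms. The other steps are replaced by \eqref{eq:delta}, for which both the upper and the lower bound can be read off the formula.

The link between maximal metrics and quasigeodesicity goes back to Rosendal, who established it for left-invariant metrics on groups \cite{Ros14,Ros22}. For general metric spaces it appears in \cite{Tang-rips}; compare also \cite[Section 1.4]{NY12}. Combining countably many truncated pseudometrics is a classical metrisation device, and chain metrics are used in a similar spirit at small scales by Garrido--Jaramillo \cite{GJ08}. Our contribution is the proof via \eqref{eq:delta} and the removal of the domination hypothesis.

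\subsection*{Organisation}

Section \ref{sec:background} fixes the definitions. Section \ref{sec:main} proves Theorem \ref{thm:main} and its extension to restricted classes, using no outside results. Section \ref{sec:rips} contains the consequences for Rips colimits and maximal metrics, and the converse in Theorem \ref{thm:general}. Section \ref{sec:cones} is a supplement on the second part of \cite{Tang-rips}. It derives the Rips--Tuple recipe and the universal property of hierarchically hyperbolic spaces without equalisers.

\section{Coarse geometry}\label{sec:background}

We use the setting of \cite{Tang-rips}. Metrics may take the value $\infty$. A \emph{graph} means the vertex set of a possibly disconnected graph, with the combinatorial metric. \emph{Increasing} means non-decreasing.

Two maps $f,f'\from X\to Y$ are \emph{close}, written $f\approx f'$, if $\sup_x d_Y(fx,f'x)<\infty$. An \emph{(upper) control} for $f$ is an increasing function $\rho\from[0,\infty)\to[0,\infty)$ with
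\[d_Y(fx,fy)\leq\rho(d_X(x,y))\qquad\text{whenever }d_X(x,y)<\infty.\]
If a control exists, $f$ is \emph{controlled}. Equivalently, for each $t\geq0$ the distances $d_Y(fx,fy)$ are bounded over the pairs with $d_X(x,y)\leq t$. (Controls in \cite{Tang-rips} are also unbounded. This changes nothing, as a bounded control can be replaced by an affine one.)

\begin{definition}[Control classes and their categories]
A \emph{control class} is a set $\F$ of functions $[0,\infty)\to[0,\infty)$ that contains $t\mapsto at+b$ for all $a,b\geq0$, and is closed under composition and under passing to pointwise smaller functions. The category $\cat=\cat(\F)$ consists of metric spaces and the maps having a control in $\F$. Identifying close maps gives the category $\barcat$.
\end{definition}

The affinely bounded functions give $\CLip$, and the class of all functions gives $\Coarse$. Maps representing isomorphisms in $\barCL$ and $\barCo$ are \emph{quasi-isometries} and \emph{coarse equivalences} respectively. We denote morphisms of $\barcat$ by representatives throughout.

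If $\F$ is not restricted then $\cat=\Coarse$. If $\F$ is dominated by a function $\Theta$, then it omits the increasing function $t\mapsto\max\{\Theta(0),\Theta(1),\dots,\Theta(\lfloor t\rfloor)\}$, so it is restricted.

\begin{definition}[$\cat$--geodesic space]
A space is \emph{$\cat$--geodesic} if it is isomorphic to a graph in $\barcat$. For $\CLip$ and $\Coarse$ we say \emph{quasigeodesic} and \emph{coarsely geodesic} respectively.
\end{definition}

The next facts are standard; compare \cite[Proposition 3.B.9]{CH16}.

\begin{lemma}[Controls and closeness]\label{lem:basic}
Let $\cat=\cat(\F)$ for a control class $\F$.
\begin{enumerate}
\item If $f\approx f'$ and $g$ is controlled, then $gf\approx gf'$.
\item A map close to a morphism of $\cat$ lies in $\cat$.
\item A controlled map with $\cat$--geodesic domain lies in $\cat$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), a map within distance $\kappa$ of one with control $\rho\in\F$ has control $\rho+2\kappa\in\F$. For (3), a controlled map from a graph is Lipschitz by the triangle inequality. In general, let $f\from X\to Y$ be controlled, and let $u\from X\to\Gamma$ and $v\from\Gamma\to X$ be mutually inverse in $\barcat$, with $\Gamma$ a graph. Then $f\approx(fv)u$, and both $fv$ and $u$ lie in $\cat$.
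\end{proof}

Let $D$ be a diagram in $\barcat$. A \emph{cocone} $\lambda\from D\tto X$ is a family of morphisms $\lambda_j\from D_j\to X$ with $\lambda_kD_\phi\approx\lambda_j$ for each arrow $\phi\from j\to k$. It is a \emph{colimit} if, for each cocone $\mu\from D\tto Y$, there is a morphism $h\from X\to Y$ in $\cat$, unique up to closeness, with $h\lambda_j\approx\mu_j$ for all $j$.

\section{Truncated Rips metrics and colimits}\label{sec:main}

\subsection{Colimits of quasigeodesic spaces}

Fix a metric space $(X,d)$. We say that another metric $\delta$ on $X$ is \emph{controlled}, or has control $\rho$, if this is true of the identity $(X,d)\to(X,\delta)$. The triangle inequality gives $d\leq n\,d_n$ for $n\geq1$. Hence
\begin{equation}\label{eq:criterion}
\text{if some $d_n$ has a control in $\F$, then $X$ is $\cat$--geodesic,}
\end{equation}
because the identity $\Rips_nX\to X$ and its inverse then both lie in $\cat$.

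\begin{lemma}[Truncation]\label{lem:truncate}
For any $a_1,a_2,\ldots\in[0,\infty)$, the formula $\delta=d+\sup_{n\geq1}\min(d_n,a_n)$ defines a controlled metric $\delta\geq d$.
\end{lemma}

\begin{proof}
Truncations, suprema and sums of pseudometrics are pseudometrics, and $\delta\geq d$ separates points. Suppose $d(x,y)\leq m$ for a positive integer $m$. Then $d_n(x,y)\leq1$ for all $n\geq m$, so $\delta(x,y)\leq m+\max(1,a_1,\dots,a_m)$.
\end{proof}

\begin{definition}[Maximal metric]
The metric $d$ is \emph{$\cat$--maximal} if every controlled metric $\delta\geq d$ has a control in $\F$.
\end{definition}

\begin{lemma}[Colimits are maximal]\label{lem:colimit}
If $\lambda\from D\tto(X,d)$ is a colimit in $\barcat$ and each $D_j$ is $\cat$--geodesic, then $d$ is $\cat$--maximal.
\end{lemma}

\begin{proof}
Let $\delta\geq d$ be controlled. Write $i\from(X,d)\to(X,\delta)$ for the identity and $p$ for its inverse, which is $1$--Lipschitz. By Lemma \ref{lem:basic}(1) and (3), the maps $i\lambda_j$ form a cocone in $\barcat$. So there is $h\from(X,d)\to(X,\delta)$ in $\cat$ with $h\lambda_j\approx i\lambda_j$ for all $j$. Then $ph\lambda_j\approx\lambda_j$ for all $j$, and uniqueness gives $ph\approx1_X$. Composing with $i$ yields $h\approx i$, so $i$ lies in $\cat$ by Lemma \ref{lem:basic}(2).
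\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the colimit $(X,d)$ is not quasigeodesic. By \eqref{eq:criterion}, for each $n\geq1$ there are points $x_n,y_n$ at finite distance such that
\[d_n(x_n,y_n)>n\,d(x_n,y_n)+n=:a_n.\]
With these heights, Lemma \ref{lem:truncate} gives a controlled metric $\delta\geq d$ satisfying
\[\delta(x_n,y_n)\geq a_n=n\,d(x_n,y_n)+n\qquad\text{for all }n.\]
Thus $\delta$ has no affine control, contrary to Lemma \ref{lem:colimit}.
\end{proof}

\subsection{Colimits under restricted controls}

For a general control class we choose the heights differently.

\begin{proposition}[Maximal metrics are $\cat$--geodesic]\label{prop:maximal}
If $\F$ is restricted and $d$ is $\cat$--maximal, then $(X,d)$ is $\cat$--geodesic.
\end{proposition}

\begin{proof}
If some $d_n$ is controlled, then $n\,d_n\geq d$ has a control in $\F$ by maximality. So does $d_n$, and \eqref{eq:criterion} applies.

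Otherwise, for each $n\geq1$ there is $r_n\geq0$ such that $d_n$ has no finite bound on the pairs with $d(x,y)\leq r_n$. Enlarging the $r_n$, we may assume that they increase to infinity. Choose an increasing function $g\notin\F$ and apply Lemma \ref{lem:truncate} with $a_n:=g(r_{n+1})$. By maximality, the resulting metric $\delta$ has a control $\rho\in\F$. For each $n$, some pair has $d(x,y)\leq r_n$ and $d_n(x,y)\geq a_n$, so $a_n\leq\delta(x,y)\leq\rho(r_n)$. Therefore
\[g(t)\leq g(r_{n+1})\leq\rho(r_n)\leq\rho(t)\qquad\text{for }r_n\leq t\leq r_{n+1}.\]
It follows that $g(t)\leq g(t+r_1)\leq\rho(t+r_1)$ for all $t\geq0$. Hence $g\in\F$, a contradiction.
\end{proof}

Lemma \ref{lem:colimit} and Proposition \ref{prop:maximal} together prove the ``if'' direction of Theorem \ref{thm:general}. This includes the closure theorem of \cite{Tang-rips} for every dominated class.

\section{The Rips colimit and consequences}\label{sec:rips}

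\subsection{Existence of the Rips colimit}

The filtration $\Rips_*X$ is the diagram formed by the identities $\Rips_\sigma X\to\Rips_\tau X$ for $0\leq\sigma\leq\tau$. It \emph{stabilises} if these are quasi-isometries for all large $\sigma\leq\tau$. We need two known facts \cite{Roe03,CDVV12,Tang-rips}, and include their proofs.

\begin{lemma}[Rips cocones]\label{lem:cocones}
A cocone $\Rips_*X\tto Y$ in $\barcat$ is the same as a closeness class of controlled maps $X\to Y$. In particular, $X$ is the colimit of $\Rips_*X$ in $\barCo$.
\end{lemma}

\begin{proof}
The maps in the filtration are identities of sets, and closeness involves only the metric on $Y$. So a cocone is a closeness class of functions $m\from X\to Y$ that lie in $\cat$ as maps from each $\Rips_\sigma X$. This condition says that, for each $\sigma$, the distances $d_Y(mx,my)$ are bounded over the edges $xy$ of $\Rips_\sigma X$. That is, $m$ is controlled.
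\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
For a metric space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is coarsely geodesic,
\item there are a graph $\Gamma$ and controlled maps $m\from X\to\Gamma$ and $e\from\Gamma\to X$ with $em\approx1_X$,
\item some $d_\sigma$ is controlled, and
\item $\Rips_*X$ stabilises.
\end{enumerate}
In this case the identity $\Rips_\sigma X\to X$ is a coarse equivalence for all large $\sigma$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Given (2), choose $\sigma$ so that $e$ is $\sigma$--Lipschitz and $em$ is within $\sigma$ of $1_X$. Then $d_\sigma(x,y)\leq d_\Gamma(mx,my)+2$, which gives (3).

Given (3), each $d_\tau$ with $\tau\geq\sigma$ is controlled, since $d_\tau\leq d_\sigma$. So each identity $\Rips_\tau X\to X$ is a coarse equivalence. This gives (1) and the final assertion. It also gives (4), because a coarse equivalence of graphs is a quasi-isometry by Lemma \ref{lem:basic}(3).

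Given (4), fix $\sigma$ large. For each $\tau\geq\sigma$, the metric $d_\sigma$ is bounded on the pairs with $d_\tau\leq1$, that is, with $d\leq\tau$. This is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rips}]
Suppose the colimit exists. It is $\cat$--geodesic by Section \ref{sec:main}, so we may take it to be a graph $\Gamma$. By Lemma \ref{lem:cocones}, the colimit cocone is a controlled map $m\from X\to\Gamma$. The cocone $1_X$ factors through it, giving $e\from\Gamma\to X$ with $em\approx1_X$. So $\Rips_*X$ stabilises by Lemma \ref{lem:stable}. Conversely, a directed system whose maps are eventually isomorphisms has any sufficiently late term as its colimit.
\end{proof}

\subsection{Sharpness}

\begin{proof}[End of the proof of Theorem \ref{thm:general}]
If $\F$ is not restricted, then $\cat=\Coarse$, and every space is a colimit of graphs by Lemma \ref{lem:cocones}. Take $X=\{k^2:k\in\mathbb N\}\subset\mathbb R$. Its distances are finite and all its Rips graphs are disconnected, so no $d_\sigma$ is controlled. By Lemma \ref{lem:stable}, $X$ is not coarsely geodesic.
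\end{proof}

\begin{example}[Restricted but not dominated]\label{exa:undominated}
Fix a non-principal ultrafilter $\omega$ on the positive integers. Consider the increasing functions $\rho$ such that, for each integer $m\geq1$, there is an integer $M\geq1$ with $\rho(mk)\leq Mk$ for $\omega$--almost all $k$. They include the affine controls and are closed under composition. So the functions lying below them form a control class $\F$. It omits $t\mapsto t^2$.

Given any function $\Theta$, choose integers $1=b_0<b_1<\cdots$ with $b_{i+1}\geq\max(ib_i,\Theta(b_i))$, and put $I_i=[b_i,b_{i+1})$. For some residue $s$ modulo $3$, almost every $k$ lies in an interval $I_i$ with $i\equiv s$. Define an increasing function by $\rho(t)=b_{i+1}$ if $t\in I_i$ with $i\equiv s+2$, and $\rho(t)=t$ otherwise. If $k\in I_i$ with $i\equiv s$ and $i\geq m$, then $mk\in I_i\cup I_{i+1}$, so $\rho(mk)=mk$. Hence $\rho\in\F$. But $\rho(b_i)\geq\Theta(b_i)$ for all $i\equiv s+2$, so $\Theta$ does not dominate $\F$.
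\end{example}

\subsection{Maximal metrics}

Weighted graphs are used a second time in \cite[Section 4.2]{Tang-rips}, to characterise maximal metrics. Proposition \ref{prop:maximal} covers this as well. Call two metrics on $X$ \emph{coarsely equivalent} if the identity is controlled in both directions, and write $d\prec d'$ if the identity $(X,d')\to(X,d)$ lies in $\cat$.

\begin{corollary}[Maximal coarsely equivalent metrics]
Let $\F$ be restricted. A metric is $\prec$--maximal in its coarse equivalence class if and only if it is $\cat$--geodesic. The class of $d$ contains such a metric if and only if $(X,d)$ is coarsely geodesic.
\end{corollary}

\begin{proof}
A controlled metric $\delta\geq d$ is coarsely equivalent to $d$ and satisfies $d\prec\delta$. So a $\prec$--maximal metric is $\cat$--maximal, and Proposition \ref{prop:maximal} applies. Conversely, a $\cat$--geodesic metric is $\prec$--greatest in its class by Lemma \ref{lem:basic}(3). The last assertion follows from Lemma \ref{lem:stable}.
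\end{proof}

\section{Universal quasigeodesic cones}\label{sec:cones}

Let $D$ be a \emph{uniformly controlled diagram}: a family of spaces $D_j$, together with maps $\beta_\phi\from D_i\to D_j$ sharing a control. Give $P=\prod_jD_j$ the supremum metric, and set
\[T_\kappa:=\{x\in P: d(x_j,\beta_\phi x_i)\leq\kappa\text{ for all }\phi\from i\to j\}.\]
Once its legs are collected into one map, a \emph{quasigeodesic uniformly controlled cone} over $D$ is a controlled map from a quasigeodesic space to $P$, with image in some $T_\kappa$. We call this simply a \emph{cone}. A cone $\lambda$ is \emph{universal} if every cone is close to $\lambda f$ for a coarsely Lipschitz map $f$, unique up to closeness.

The following is proved by the lifting argument of \cite{CDVV12}, which also appears in \cite[Sections 4.1 and 5]{Tang-rips}. We apply it directly to $T_\kappa$.

\begin{proposition}[Recognising universal cones]\label{prop:cones}
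A cone $\lambda\from X\to P$ is universal if and only if $\lambda\from X\to T_\kappa$ is a coarse equivalence for all large $\kappa$.
\end{proposition}

\begin{proof}
If the condition holds, any cone lands in some $T_\kappa$ with $\kappa$ large. It therefore factors through $\lambda$ by a controlled map, unique up to closeness, and this map is coarsely Lipschitz by Lemma \ref{lem:basic}(3).

Conversely, let $\lambda$ be universal with image in $T_\kappa$. Each inclusion $\Rips_\sigma T_\kappa\to P$ is a cone, so it is close to $\lambda m_\sigma$ for some coarsely Lipschitz $m_\sigma\from\Rips_\sigma T_\kappa\to X$. Uniqueness at scale $0$ gives $m_\sigma\approx m_0$. By Lemma \ref{lem:cocones}, $m_0\from T_\kappa\to X$ is controlled. We have $\lambda m_0\approx1_{T_\kappa}$, so $\lambda m_0\lambda\approx\lambda$, and uniqueness gives $m_0\lambda\approx1_X$.
\end{proof}

With Lemma \ref{lem:stable}, this is the Rips--Tuple recipe of \cite{Tang-rips}. A universal cone exists exactly when, for all large $\kappa\leq\kappa'$, the space $T_\kappa$ is coarsely geodesic and $T_\kappa\hookrightarrow T_{\kappa'}$ is a coarse equivalence. It is then given by $\Rips_\sigma T_\kappa$ for suitable $\kappa$ and $\sigma$.

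A hierarchically hyperbolic space is a quasigeodesic space $\X$ with, among other data, uniformly coarsely Lipschitz maps $\lambda_U\from\X\to\C U$. For distinct $U,V$ there is a set $\calR_{UV}\subseteq\C U\times\C V$ of consistent pairs, containing the image of $(\lambda_U,\lambda_V)$. All products carry the supremum metric. Let $\Y_\kappa\subseteq\prod_U\C U$ consist of the tuples for which each $(x_U,x_V)$ is within $\kappa$ of $\calR_{UV}$. We use the same two inputs from \cite{BHS19} as Tang does, in the form recorded in \cite[Section 6.1]{Tang-rips}.
\begin{itemize}
\item \emph{Uniqueness} (an axiom). For each $t\geq0$ there is $\theta(t)$ such that $d(p,q)\leq\theta(t)$ whenever $d(\lambda_Up,\lambda_Uq)\leq t$ for all $U$.
\item \emph{Realisation} \cite[Theorem 3.1]{BHS19}. For each $\kappa\geq0$ there is $r$ such that every $x\in\Y_\kappa$ admits a point $m(x)\in\X$ with $d(\lambda_Um(x),x_U)\leq r$ for all $U$.
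\end{itemize}
Let $D$ be the diagram of projections $\C U\leftarrow\calR_{UV}\to\C V$. The maps $\lambda_U$ and $(\lambda_U,\lambda_V)$ define a cone $\lambda\from\X\to T_0$.

\begin{corollary}[Hierarchically hyperbolic spaces {\cite[Theorems 1.11 and 1.12]{Tang-rips}}]
The cone $\lambda$ is universal. For each $\kappa\geq0$ and all large $\sigma$, the map $(\lambda_U)_U\from\X\to\Rips_\sigma\Y_\kappa$ is a quasi-isometry.
\end{corollary}

\begin{proof}
By Uniqueness, $d(x,y)\leq t$ implies $d(m(x),m(y))\leq\theta(t+2r)$, and $m((\lambda_Up)_U)$ is within $\theta(r)$ of $p$. So $(\lambda_U)_U\from\X\to\Y_\kappa$ is a coarse equivalence with inverse $m$. The second claim now follows from Lemmas \ref{lem:stable} and \ref{lem:basic}(3).

Forgetting the coordinates $x_{UV}\in\calR_{UV}$ gives a $1$--Lipschitz map $\pi\from T_\kappa\to\Y_\kappa$, and we have just seen that $m\pi\lambda\approx1_\X$. Each forgotten coordinate is within $\kappa$ of $(x_U,x_V)$, so $\lambda m\pi$ is within $r+\kappa$ of $1_{T_\kappa}$. Thus $\lambda\from\X\to T_\kappa$ is a coarse equivalence for every $\kappa$, and Proposition \ref{prop:cones} applies.
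\end{proof}

\end{document}
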